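\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{rem}{Remark}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nin}{\noindent}
\begin{document}

\title{Strassen's functional LIL without compactness\\ and the exact value of the limsup in Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nin Let $S_n$ be the partial sums of i.i.d.\ mean zero random variables in a separable Banach space, and suppose that $S_n/c_n$ is almost surely bounded for a regular normalizing sequence. We determine the almost sure limsup and liminf of every convex Lipschitz functional of the normalized partial sum process. No compactness is assumed, and $S_n/c_n$ need not tend to zero in probability. The extreme paths behave like a typical path plus a Strassen function that is chosen adaptively. In particular we obtain the exact value of the limsup in the bounded LIL, which answers a question of Ledoux and Talagrand. The formula simplifies when the covariance is compact, and it takes a closed form in $\ell_p$.
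\end{abstract}

\bigskip\nin{\it Short title:} The exact limsup in the bounded LIL

\nin{\it AMS Subject Classifications:} 60B12, 60F15, 60F17, 60E15.

\nin{\it Keywords:} bounded LIL, Strassen type results, Banach space, infinite variance, cluster sets, convex order, stochastic control.

\newpage

\section{Introduction}
Let $B$ be a real separable Banach space and $B_1^*$ the unit ball of its dual. Let $X_1,X_2,\ldots$ be independent copies of a $B$-valued random variable $X$, with partial sums $S_n$. We write $Lx=\log(x\vee e)$, $LLx=L(Lx)$ and $a_n=(2nLLn)^{1/2}$. The variable $X$ satisfies the \emph{bounded law of the iterated logarithm} (LIL) if the almost sure constant
$$\Lambda(X)=\limsup_{n\to\infty}\|S_n\|/a_n$$
is finite. By a theorem of Ledoux and Talagrand (1988), this happens exactly when $\E X=0$, $\E\|X\|^2/LL\|X\|<\infty$, and the two numbers
$$\sigma=\sup_{x^*\in B_1^*}\big(\E\,x^*(X)^2\big)^{1/2},\qquad \Gamma=\limsup_{n\to\infty}\E\|S_n\|/a_n$$
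are finite. The theorem does not say what $\Lambda(X)$ is. One has
\be \sigma\vee\Gamma\le\Lambda(X)\le\sigma+\Gamma, \label{old}\ee
which settles the matter if $\Gamma=0$. These bounds were proved for square integrable $X$ by de Acosta, Kuelbs and Ledoux (1983), who found the lower one to be exact in $c_0$. Einmahl and Li (2008) proved (\ref{old}) in general and asked whether the lower bound is exact in other spaces. Finding the value of $\Lambda(X)$ is Problem 5 on page 457 of Ledoux and Talagrand (1991).

On the real line much more is known. The functional LIL of Strassen (1964) gives the limsup of every continuous functional of the partial sum process as its maximum over a fixed compact set. Einmahl (2007) showed that this remains true for variables with infinite variance, provided that $S_n/c_n$ is almost surely bounded for some regular sequence $c_n$. Einmahl and Kuelbs (2014) studied the corresponding cluster sets in $\R^d$ and gave general clustering criteria in Banach space. If $\Gamma>0$, however, the normalized sums are not relatively compact. Their cluster set may then be smaller than expected or even empty (see Alexander (1989)), and it does not determine $\Lambda(X)$.

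One therefore needs a form of Strassen's theorem that does not refer to limit points. We prove such a theorem for all convex and all concave Lipschitz functionals, in every separable Banach space, and for all normalizing sequences considered by Einmahl (2007). Roughly, an extreme path is a typical path plus a Strassen function, and the derivative of this function at time $t$ may depend on the typical path up to time $t$. The lower bound in (\ref{old}) uses only one of the two summands. The upper bound lets the Strassen function see the whole path in advance. The true value lies in between, and it depends only on the truncated covariances and on expectations of Lipschitz functions of the sums.

The general answer is a variational formula. It reduces to a supremum over deterministic shifts if $\E\|X\|^2<\infty$, and to a closed expression in $\ell_p$. We show by examples that $\Lambda(X)$ is not a function of $\sigma$ and $\Gamma$, and that the dependence on the past cannot be dispensed with, even in $c_0$.

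\section{Statement of results}
Let $C=C([0,1],B)$ with the supremum norm $\|\cdot\|_\infty$. For $x=(x_1,\ldots,x_n)\in B^n$, let $x_{(n)}\in C$ be the polygonal function that starts at $0$ and takes the value $x_1+\cdots+x_k$ at $k/n$. The partial sum process $S_{(n)}$ is obtained in this way from $(X_1,\ldots,X_n)$.

As in Einmahl (2007), the positive constants $c_n$ are assumed to satisfy
\be c_n/\sqrt n\nearrow\infty, \label{RE}\ee
\be \forall\,\epsilon>0\ \exists\, m_\epsilon:\quad c_n/c_m\le(1+\epsilon)n/m,\quad m_\epsilon\le m<n. \label{REG}\ee
We exclude the case $X=0$ a.s., and our only other assumption is
\be \E X=0,\qquad \limsup_{n\to\infty}\|S_n\|/c_n<\infty\quad\mbox{a.s.} \label{BD}\ee
By the Borel--Cantelli lemma and (\ref{RE}), this implies
\be \sum_{n=1}^\infty\PP\{\|X\|\ge c_n\}<\infty. \label{MOM}\ee
Put $H(t)=\sup_{x^*\in B_1^*}\E\,x^*(X)^2I\{\|X\|\le t\}$ and
$$\alpha_0=\sup\Big\{\alpha\ge0:\sum_{n=1}^\infty\frac1n\exp\Big(-\frac{\alpha^2c_n^2}{2nH(c_n)}\Big)=\infty\Big\},\qquad
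\beta_0=\limsup_{n\to\infty}\frac{\E\|S_n\|}{c_n}.$$
Theorem 4.1 of Einmahl and Li (2008) states that, if $\E X=0$ and (\ref{MOM}) holds, then
\be \alpha_0\vee\beta_0\le\limsup_{n\to\infty}\|S_n\|/c_n\le\alpha_0+\beta_0\quad\mbox{a.s.} \label{EL}\ee
So $\alpha_0$ and $\beta_0$ are finite under (\ref{BD}). For $c_n=a_n$ they equal $\sigma$ and $\Gamma$.

The reproducing kernel Hilbert space of a bounded $B$-valued variable $Y$ is
$$\hc_Y=\{\E[\phi Y]:\phi\in L^2\},\qquad |v|_Y=\min\{(\E\phi^2)^{1/2}:\E[\phi Y]=v\}.$$
It is separable. The minimizing $\phi$ is a function of $Y$ and depends linearly on $v$. It has mean zero if $\E Y=0$. For $Y=XI\{\|X\|\le c_n\}$ we write $\hc_n$ and $|\cdot|_n$, and we have $\|v\|\le H(c_n)^{1/2}|v|_n$.

A \emph{control of order $n$} is a vector $u=(u_1,\ldots,u_n)$ in which $u_k$ is an $\hc_n$-valued Borel function of $X_1,\ldots,X_{k-1}$. It has \emph{cost at most $r$} if
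$$\tfrac12\sum_{k=1}^n|u_k|_n^2\le r\quad\mbox{a.s.}$$
For a Lipschitz functional $\psi:C\to\R$ we define
\begin{align*}
V_n(r)&=\sup\big\{\E\,\psi\big((S_{(n)}+u_{(n)})/c_n\big):u\mbox{ has cost at most }r\big\},\\
J_n(\lambda)&=\inf\{r\ge0:V_n(r)>\lambda\},\qquad\inf\emptyset=\infty,\\
\lambda_\infty(\psi)&=\sup\Big\{\lambda:\sum_{n=1}^\infty n^{-1}\exp(-J_n(\lambda))=\infty\Big\}.
\end{align*}
Thus $J_n(\lambda)$ is the cost of raising the expected value of $\psi$ above $\lambda$.

Cut $\{1,\ldots,n\}$ into consecutive blocks of length $\lceil n/m\rceil$, the last of which may be shorter. A control has \emph{depth $m$} if it is constant on each block. Let $\lambda_m(\psi)$ be defined like $\lambda_\infty(\psi)$, using only controls of depth $m$. Controls of depth one are deterministic.

\begin{theo}\label{th1}
Assume (\ref{RE})--(\ref{BD}). Let $\psi:C\to\R$ be convex or concave, with $|\psi(f)-\psi(g)|\le\|f-g\|_\infty$. Then with probability one,
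\be \limsup_{n\to\infty}\psi(S_{(n)}/c_n)=\lambda_\infty(\psi). \label{main}\ee
Moreover, for every $m\ge1$,
\be \lambda_m(\psi)\le\lambda_\infty(\psi)\le\lambda_m(\psi)+\alpha_0/\sqrt m. \label{depth}\ee
\end{theo}

\begin{rem}
The choice $\psi(f)=\|f(1)\|$ gives the exact value of $\limsup\|S_n\|/c_n$. In this case $V_n(r)$ lies between the maximum and the sum of $\E\|S_n\|/c_n$ and $(2rnH(c_n))^{1/2}/c_n$, which explains (\ref{EL}). If $m$ divides $n$, backward induction shows that the depth $m$ version of $V_n(r)$ equals
$$\sup_{h_1}\E_1\ \sup_{h_2}\E_2\ \cdots\ \sup_{h_m}\E_m\,\|Z_1+h_1+\cdots+Z_m+h_m\|.$$
Here $Z_1,\ldots,Z_m$ are independent copies of $S_{n/m}/c_n$, the operator $\E_j$ integrates over $Z_j$, and the vectors $h_j$ are subject to $m\sum_j|h_j|_n^2\le2nr/c_n^2$. By (\ref{depth}), $m$ alternations of supremum and expectation determine the limsup up to $\alpha_0/\sqrt m$, whatever the space.

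The concave functionals $\psi=-\|\cdot-f\|_\infty$ give the distance from $f$ to which $S_{(n)}/c_n$ returns infinitely often. In particular they determine the cluster set.
\end{rem}

If $S_n/c_n\to0$ in probability, which is equivalent to $\beta_0=0$, the typical path disappears and convexity is not needed. Put
$$I_n(f)=\frac{c_n^2}{2n}\int_0^1|f'(t)|_n^2\,dt$$
if $f$ is the indefinite integral of a square integrable $\hc_n$-valued function $f'$, and $I_n(f)=\infty$ otherwise.

\begin{cor}\label{c1}
Assume (\ref{RE})--(\ref{BD}) and $\beta_0=0$. For every Lipschitz functional $\psi$ we have with probability one,
$$\limsup_{n\to\infty}\psi(S_{(n)}/c_n)=\sup\Big\{\lambda:\sum_{n=1}^\infty n^{-1}\exp\Big(-\inf_{\psi(f)>\lambda}I_n(f)\Big)=\infty\Big\}.$$
The cluster set of $\{S_{(n)}/c_n\}$ consists almost surely of those $f\in C$ for which
$$\sum_{n=1}^\infty n^{-1}\exp\Big(-\inf_{\|g-f\|_\infty<\epsilon}I_n(g)\Big)=\infty\quad\mbox{for all }\epsilon>0.$$
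\end{cor}
For $B=\R$ one always has $\beta_0=0$ and $|v|_n^2=v^2/H(c_n)$. The limsup is then the maximum of $\psi$ over $\alpha_0$ times Strassen's set, and we recover the main theorem of Einmahl (2007).

We turn to the classical sequence $c_n=a_n$. For $0\le t\le1$ and a bounded real sequence $x_n$, define
$$\LS_t(x_n)=\sup\Big\{\lambda:\sum_{n:\,x_n>\lambda}n^{-1}(Ln)^{-t^2}=\infty\Big\}.$$
This number lies between $\liminf x_n$ and $\limsup x_n$ and is non-increasing in $t$. Weights of this kind appear in the description of the cluster set by Alexander (1989).

If $X$ satisfies the bounded LIL, the map $T\phi=\E[\phi X]$ extends from bounded $\phi$ to an operator $T:L^2\to B$ of norm $\sigma$. Let $|\cdot|$ be the quotient norm on its range and $K=\{h:|h|\le1\}$. The set $K$ is compact if $\E\|X\|^2<\infty$ (see Kuelbs (1976)), but not in general. Let $\kc$ be the set of indefinite integrals $f$ with $I(f):=(\int_0^1|f'(t)|^2dt)^{1/2}\le1$.

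\begin{cor}\label{c2}
Let $X$ satisfy the bounded LIL, let $c_n=a_n$, and let $\psi$ be as in Theorem \ref{th1}. Then with probability one,
\be \limsup_{n\to\infty}\psi(S_{(n)}/a_n)=\sup_{0\le t\le1}\LS_t\big(V_n(t^2LLn)\big). \label{class}\ee
If $K$ is compact, this equals $\sup_{f\in\kc}\LS_{I(f)}\big(\E\,\psi(f+S_{(n)}/a_n)\big)$. In particular, for compact $K$,
\be \Lambda(X)=\sup_{h\in K}\LS_{|h|}\big(\E\|h+S_n/a_n\|\big). \label{static}\ee
\end{cor}

In $\ell_p$ with $2\le p<\infty$, the bounded LIL forces $\Gamma=0$ because these spaces have type 2. The next result covers the remaining values of $p$.

\begin{cor}\label{c3}
Let $X$ take values in $\ell_p$, $1\le p<2$, and satisfy the bounded LIL. Put $\Gamma(t)=\LS_t(\E\|S_n\|/a_n)$. Then
$$\Lambda(X)=\sup_{0\le t\le1}\big(t^p\sigma^p+\Gamma(t)^p\big)^{1/p}.$$
In particular, $\Lambda(X)=(\sigma^p+\Gamma^p)^{1/p}$ if $\E\|S_n\|/a_n$ converges.
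\end{cor}

Finally we give two families of examples.

\begin{prop}\label{ex}
(a) Let $1\le p<2$. Every pair $\sigma,\Gamma>0$ occurs for a bounded symmetric $X$ in $\ell_p$ with $\Lambda(X)=(\sigma^p+\Gamma^p)^{1/p}$.

(b) For every $\gamma>0$ there is a symmetric $X$ in $c_0$ with $\sigma=1$, $\Gamma=\gamma$ and $\Lambda(X)=(1+\gamma^2)^{1/2}$, while $\lambda_1(\psi)=1\vee\gamma$ for $\psi(f)=\|f(1)\|$.
\end{prop}
By (a), the upper bound in (\ref{old}) is attained, and the question of Einmahl and Li has a negative answer. By (b), the formula $\Lambda(X)=\sigma\vee\Gamma$ fails even in $c_0$ once $\E\|X\|^2$ may be infinite, and deterministic shifts do not suffice in general.

Theorem \ref{th1} rests on an inequality for fixed $n$, Theorem \ref{th2} below. The inequality of Talagrand (1996) bounds the extreme quantiles of a norm from above, and Theorem \ref{th2} locates them from both sides. Its model is the variational formula for Brownian motion of Bou\'e and Dupuis (1998) and Borell (2000), and the change of measure in Step 3 is a discrete form of the F\"ollmer drift (see Lehec (2013)). Dupuis and Ellis (1997) represent sums by controls that change the whole conditional law of each summand. The new point here is that, for convex and concave functionals, only the change of the conditional mean matters, up to errors that do not depend on the space. One-sided inequalities in this spirit go back to Marton (1996); see also Gozlan, Roberto, Samson and Tetali (2017). For moderate deviations when $S_n/c_n\to0$ in probability, see Ledoux (1992).

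\section{Proof of Theorem \ref{th1}}
Conditions (\ref{RE})--(\ref{BD}) are in force in this section. We write $s_n=S_{(n)}/c_n$ and
$$\theta_n=n\,\E\big[(\|X\|/c_n)^3\wedge1\big],\qquad \|x\|_*=\|x_{(n)}\|_\infty=\max_{k\le n}\|x_1+\cdots+x_k\|,\quad x\in B^n.$$

\begin{lem}\label{l1}
We have $\sum_n\theta_n/n<\infty$ and
$$n\,\E\|X\|^2I\{\|X\|\le c_n\}=o(c_n^2),\qquad n\,\E\|X\|I\{\|X\|>c_n\}=o(c_n).$$
In particular, $\theta_n\to0$.
\end{lem}
{\bf Proof} Use (\ref{MOM}) and Lemma 1 of Einmahl and Li (2005), applied to $\|X\|$ multiplied by an independent random sign. $\Box$\\

\nin The next lemma says that a small change of measure acts on convex functions almost like a shift.

\begin{lem}\label{l2}
Let $\xi$ be a bounded mean zero variable in $B$. Let $\xi'$ have density $1+\phi$ with respect to the law of $\xi$, where $|\phi|\le\epsilon\le1/10$. Put $z=\E\xi'$ and $\rho=1+4\epsilon$. If $g:B\to\R$ is convex and bounded on bounded sets, then
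$$\E g(\xi/\rho)\le\E g(\xi'-z)\le\E g(\rho\xi).$$
\end{lem}
{\bf Proof} Put $\eta=\epsilon/(1-\epsilon)$, so that $(1+\eta)^2/(1-\eta)\le\rho$. We prove the second inequality using only $|\phi|\le\eta$.

All three variables have mean zero. Subtracting a supporting affine function, we may thus assume $g\ge0=g(0)$. Then $tg(x)\le g(tx)$ for $t\ge1$. The function $1-\phi/\eta$ is a probability density bounded by 2, and $-z/\eta=\E[(1-\phi(\xi)/\eta)\xi]$. Jensen's inequality gives $g(-z/\eta)\le2\E g(\xi)$. Therefore
\begin{align*}
\E g(\xi'-z)&\le(1+\eta)\E g(\xi-z)\le(1+\eta)\Big\{(1-\eta)\E g\Big(\frac{\xi}{1-\eta}\Big)+\eta\, g\Big(-\frac z\eta\Big)\Big\}\\
&\le(1+\eta)^2\,\E g\Big(\frac{\xi}{1-\eta}\Big)\le\E g(\rho\xi).
\end{align*}
Now exchange the roles. With respect to the law of $\xi'-z$, the variable $\xi-z$ has a density that differs from 1 by at most $\eta$, and its mean is $-z$. Hence $\E g(\xi)\le\E g(\rho(\xi'-z))$. Replacing $g$ by $g(\cdot/\rho)$ gives the first inequality. $\Box$\\

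\nin We can now prove the inequality on which the paper is based.

\begin{theo}\label{th2}
Let $\xi_1,\ldots,\xi_n$ be mean zero variables in $B$ with $\|\xi_k\|\le\delta$. Suppose they are adapted to a filtration $(\fc_k)$ and that $\xi_k$ is independent of $\fc_{k-1}$. Put $\xi=(\xi_1,\ldots,\xi_n)$ and
$$w^2=\sup_{x^*\in B_1^*}\sum_{k=1}^n\E\,x^*(\xi_k)^2,\qquad\mu^2=\E\|\xi\|_*^2.$$
Let $F:B^n\to\R$ be convex or concave, with $|F(x)-F(y)|\le\|x-y\|_*$. Let $V(r)$ be the supremum of $\E F(\xi+u)$ over all predictable $u$ with $u_k\in\hc_{\xi_k}$ and $\sum_k|u_k|_{\xi_k}^2\le2r$. For $r\ge0$ and $0<\epsilon\le1/10$, put
$$\Delta=7\epsilon(\mu+w\sqrt r)+4(w+\delta r)/\epsilon.$$
Then
\begin{align}
\PP\{F(\xi)>V(r)+\Delta\}&\le e^{-r},\label{up}\\
\PP\{F(\xi)\ge V(r)-\Delta\}&\ge\epsilon^{3/\epsilon}e^{-r}.\label{low}
\end{align}
\end{theo}
{\bf Proof} We may assume $\mu>0$. In this proof $|v_k|$ means $|v_k|_{\xi_k}$. The Cauchy--Schwarz inequality gives
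\be \|v\|_*\le w\Big(\sum_k|v_k|^2\Big)^{1/2}. \label{CS}\ee

\nin(STEP 1) For $\tau>0$ and $0\le b\le r$, define $W_n^\tau(x;b)=F(x)$ and, recursively,
\be W_{k-1}^\tau(x_1,\ldots,x_{k-1};b)=\sup_{v\in\hc_{\xi_k},\,|v|^2\le2b}\E\,W_k^\tau\big(x_1,\ldots,x_{k-1},v+\tau\xi_k;\,b-|v|^2/2\big). \label{DP}\ee
By induction, $W_k^\tau$ is Lipschitz in $x$ and non-decreasing in $b$. Writing $v=\sqrt{2b}\,a$ with $|a|\le1$, we see that it is uniformly continuous and that $a$ may be restricted to a countable dense set. So approximate maximizers can be chosen measurably.

If $F$ is convex, then $W_k^\tau$ is convex in $x$, being a supremum of convex functions. If $F$ is concave, then $W_k^\tau$ is jointly concave in $(x,b)$. Indeed, if this holds for $k$, the expectation in (\ref{DP}) is jointly concave in $(x,b,v)$, and maximizing over $v$ preserves concavity.

Evaluate $W_k^\tau$ at $(\tau\xi_i+u_i)_{i\le k}$ and at the remaining budget $r-\frac12\sum_{i\le k}|u_i|^2$. This gives a supermartingale for every admissible $u$. It is as close to a martingale as we wish if approximate maximizers are used. Hence $W_0^\tau(r)=\sup_u\E F(\tau\xi+u)$, and
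\be |W_0^\tau(r)-V(r)|\le|\tau-1|\,\mu. \label{tau}\ee
In particular $V(r)$ does not depend on the filtration. From now on we use the natural one.\\

\nin(STEP 2) Let $\QQ$ have density $D=\prod_{k=1}^n(1+\phi_k)$, where $\phi_k$ is $\fc_k$-measurable, $|\phi_k|\le\epsilon$ and $\E[\phi_k|\fc_{k-1}]=0$. Put
$$z_k=\E[\phi_k\xi_k|\fc_{k-1}],\qquad e_k=\tfrac12\E[\phi_k^2|\fc_{k-1}].$$
Then $z_k$ is the conditional mean of $\xi_k$ under $\QQ$, and $|z_k|^2\le2e_k$. Given an admissible $u$, put
$$x_k=\xi_k-z_k+u_k,\qquad b_k=r-\tfrac12\sum_{i\le k}|u_i|^2.$$
With $\rho=1+4\epsilon$, let $(\tau_-,\tau_+)$ be $(1/\rho,\rho)$ if $F$ is convex and $(\rho,1/\rho)$ otherwise. We apply Lemma \ref{l2} conditionally on $\fc_{k-1}$ to the last spatial variable of $W_k^\tau$. It shows that
$$\E_\QQ\big[W_k^\tau(x_1,\ldots,x_k;b_k)\,\big|\,\fc_{k-1}\big]$$
is at most (for $\tau=\tau_+$), or at least (for $\tau=\tau_-$), the expectation in (\ref{DP}) taken at $v=u_k$ and $b=b_{k-1}$. Together with (\ref{tau}) this has two consequences. For every admissible $u$,
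\be \E_\QQ F(\xi-z+u)\le V(r)+4\epsilon\mu. \label{A}\ee
If each $u_k$ attains the supremum (\ref{DP}) for $\tau=\tau_-$ at $(x_1,\ldots,x_{k-1};b_{k-1})$ up to $\epsilon\mu/n$, then
\be \E_\QQ F(\xi-z+u)\ge V(r)-5\epsilon\mu. \label{B}\ee

\nin(STEP 3) To prove (\ref{up}), we assume $\PP\{F(\xi)\ge\lambda\}\ge e^{-r}$ and show that $\lambda\le V(r)+\Delta$. Put
$$G=-\frac{\epsilon}{4\delta}\,(\lambda-F(\xi))_+,\qquad D=e^G/\E e^G.$$
Then $\E e^G\ge e^{-r}$ and $D\le e^r$. Changing one $\xi_k$ changes $G$ by at most $\epsilon/2$. So the ratios $1+\phi_k=\E[D|\fc_k]/\E[D|\fc_{k-1}]$ satisfy $|\phi_k|\le\epsilon$, and Step 2 applies. Since $\E_\QQ\log D\ge0$, we have $\E_\QQ G\ge-r$, and hence
\be \E_\QQ F(\xi)\ge\lambda-4\delta r/\epsilon. \label{C}\ee

Next we bound $e=\sum_ke_k$. Put $\kappa=1-2\epsilon$, so that $\kappa^2\le(1-\epsilon)(1+\epsilon)^{-2}$. By Taylor's formula,
$$\E_\QQ[(1+\phi_k)^{-\epsilon}|\fc_{k-1}]=\E[(1+\phi_k)^{1-\epsilon}|\fc_{k-1}]\le1-\epsilon\kappa^2e_k\le\exp(-\epsilon\kappa^2e_k).$$
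Thus $\E_\QQ[D^{-\epsilon}\exp(\epsilon\kappa^2e)]\le1$. As $D\le e^r$, it follows that
$$\E_\QQ(\kappa^2e-r)_+\le\epsilon^{-1}\E_\QQ\exp\big(\epsilon(\kappa^2e-r)\big)\le1/\epsilon.$$

Define successively $u_k=t_k\kappa z_k$, where $t_k\in[0,1]$ is the largest number for which $\sum_{i\le k}|u_i|^2\le2r$. Then $u$ is admissible, and
$$\sum_k|\kappa z_k-u_k|^2\le\sum_k\big(|\kappa z_k|^2-|u_k|^2\big)\le2(\kappa^2e-r)_+.$$
By (\ref{CS}),
$$\E_\QQ\|z-u\|_*\le\kappa^{-1}w\sqrt{2/\epsilon}+(\kappa^{-1}-1)w\sqrt{2r}\le2w/\epsilon+4\epsilon w\sqrt r.$$
Combining this with (\ref{A}) and (\ref{C}), we get $\lambda\le V(r)+\Delta$.\\

\nin(STEP 4) To prove (\ref{low}), we construct $u_k$ and $\phi_k$ recursively. Given the past, choose $u_k$ as required for (\ref{B}). Write $u_k=\int\chi(y)\,y\,\PP\{\xi_k\in dy\}$, where $\chi$ has $L^2$-norm $|u_k|$. Truncate by setting $\bar\chi=\chi I\{|\chi|\le\epsilon/2\}$, and put
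$$\phi_k=(1-\epsilon)\big(\bar\chi(\xi_k)-\E[\bar\chi(\xi_k)|\fc_{k-1}]\big).$$
Then
$$|\phi_k|\le\epsilon,\qquad2e_k\le(1-\epsilon)^2|u_k|^2,\qquad\|z_k-(1-\epsilon)u_k\|\le2\delta|u_k|^2/\epsilon.$$
Hence $\|z-u\|_*\le\epsilon w\sqrt{2r}+4\delta r/\epsilon$, and (\ref{B}) gives
\be \E_\QQ F(\xi)\ge V(r)-5\epsilon\mu-\epsilon w\sqrt{2r}-4\delta r/\epsilon. \label{D}\ee

Applying Lemma \ref{l2} for $k=n,\ldots,1$ in turn, we find $\E_\QQ\|\xi-z\|_*^2\le\rho^2\mu^2$. Also $\|z\|_*\le w\sqrt{2r}$. So the standard deviation of $F(\xi)$ under $\QQ$ is at most $M=\rho\mu+w\sqrt{2r}$. By Cantelli's inequality, the event $\{F(\xi)\ge\E_\QQ F(\xi)-\epsilon M\}$ has $\QQ$-probability at least $\epsilon^2/2$. By (\ref{D}), it is contained in $E=\{F(\xi)\ge V(r)-\Delta\}$.

Finally, Taylor's formula gives
$$\E[(1+\phi_k)^{1+\epsilon}|\fc_{k-1}]\le1+\epsilon\,\frac{1+\epsilon}{1-\epsilon}\,e_k\le\exp(\epsilon|u_k|^2/2),$$
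so that $\E D^{1+\epsilon}\le e^{\epsilon r}$. By H\"older's inequality,
$$\PP(E)\ge\QQ(E)^{(1+\epsilon)/\epsilon}\,(\E D^{1+\epsilon})^{-1/\epsilon}\ge\epsilon^{3/\epsilon}e^{-r}.\qquad\Box$$

\nin We now remove the boundedness of the summands. Fix $A>\alpha_0$ and put, for large $n$,
$$R_n=\min\Big\{\frac{A^2c_n^2}{2nH(c_n)},\ \log\frac1{\theta_n}\Big\}.$$
By the definition of $\alpha_0$ and Lemma \ref{l1},
\be \sum_nn^{-1}e^{-R_n}<\infty. \label{Rn}\ee
Costs above $R_n$ therefore do not affect the series defining $\lambda_\infty(\psi)$.

\begin{lem}\label{l3}
For every $\eta\in(0,1)$ there are constants $n_0,c,C'>0$ with the following property. If $n\ge n_0$, $0\le r\le R_n$ and $\psi$ is as in Theorem \ref{th1}, then
\begin{align}
\PP\{\psi(s_n)>V_n(r)+\eta\}&\le e^{-r}+C'\theta_n,\label{U}\\
\PP\{\psi(s_n)>V_n(r)-\eta\}&\ge ce^{-r}-C'\theta_n.\label{L}
\end{align}
Moreover, $\limsup_n\E\|s_n\|_\infty\le2\beta_0$, and for every Lipschitz functional $\psi$,
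\be \E|\psi(s_n)-\E\psi(s_n)|\to0. \label{conc}\ee
\end{lem}
{\bf Proof} Put $\delta_n=\theta_n^{1/6}$. Let $\xi_k$ be the variable $X_kI\{\|X_k\|\le\delta_nc_n\}/c_n$ minus its mean, and let $\zeta_k=X_k/c_n-\xi_k$, $k\le n$. By Lemma \ref{l1},
$$\nu_n:=n\,\E\|X\|I\{\|X\|>\delta_nc_n\}/c_n\le\theta_n/\delta_n^2+o(1)\to0,$$
and $\E\|\zeta\|_*\le2\nu_n$.

For $0<t\le1$ we have $n\PP\{\|X\|>tc_n\}\le\theta_n/t^3$. So the probability that two of the $\|X_k\|$ exceed $\delta_nc_n$ is at most $\theta_n$, and the probability that one exceeds $tc_n$ is at most $\theta_n/t^3$. It follows that
\be \PP\{\|\zeta\|_*>t+\nu_n\}\le(1+t^{-3})\,\theta_n. \label{rest}\ee

By the Efron--Stein inequality, a 1-Lipschitz function of $\xi$ has variance at most $2n\E\|\xi_1\|^2$, which tends to zero by Lemma \ref{l1}. This proves (\ref{conc}). With Doob's inequality it also gives $\limsup_n\E\|\xi\|_*^2\le4\beta_0^2$, and hence the bound for $\E\|s_n\|_\infty$.

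Apply Theorem \ref{th2} to $F(x)=\psi(x_{(n)})$, with $\delta=2\delta_n$ and the filtration generated by the $X_k$. We have
$$w^2\le nH(c_n)/c_n^2\to0,\qquad w^2R_n\le A^2/2,\qquad\delta_nR_n\to0,\qquad\mu\le2\beta_0+o(1).$$
Thus we can fix $\epsilon$ so that $\Delta\le\eta/4$ for all large $n$ and all $r\le R_n$.

It remains to compare $V(r)$ with $V_n(r)$. Let $Y=X_1I\{\|X_1\|\le c_n\}$. The same $\phi$ defines an element $\E[\phi Y]$ of $\hc_n$ and an element $\E[\phi\xi_1]$ of $\hc_{\xi_1}$. Using minimizing representations, we can in this way turn a control of either kind into one of the other kind without increasing its cost. Now
$$\big(\E\|Y/c_n-\xi_1\|^2\big)^{1/2}\le\big(\theta_n/(n\delta_n)\big)^{1/2}+\nu_n/n.$$
By the Cauchy--Schwarz inequality we obtain, for $r\le R_n$,
$$|V_n(r)-V(r)|\le2\nu_n+\sqrt{2R_n}\,\big(\theta_n^{5/12}+\nu_n/\sqrt n\big).$$
The right side tends to zero, because $R_n\le\log(1/\theta_n)$ and because (\ref{REG}) gives $R_n=O(n)$. Now (\ref{U}) and (\ref{L}) follow from (\ref{up}), (\ref{low}) and (\ref{rest}) with $t=\eta/4$. $\Box$\\

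\nin The last lemma is a series criterion of the type found in Kesten (1970) and in Section 3 of Einmahl and Kuelbs (2014).

\begin{lem}\label{l4}
For every Lipschitz functional $\psi$ we have with probability one,
$$\limsup_{n\to\infty}\psi(s_n)=\lambda^*:=\sup\Big\{\lambda:\sum_nn^{-1}\PP\{\psi(s_n)>\lambda\}=\infty\Big\}.$$
\end{lem}
{\bf Proof} We may take the Lipschitz constant to be 1. Let $S(\cdot)$ be the linear interpolation of the sequence $S_k$. For $0<\kappa\le1$ put
$$\omega(n,\kappa)=\sup\{\|S(a)-S(b)\|/c_n:a,b\in[0,2n],\ |a-b|\le\kappa n\}.$$
We first show that, for a constant $C_0$ not depending on $\kappa$,
\be \limsup_{n\to\infty}\omega(n,\kappa)\le C_0\sqrt\kappa\quad\mbox{a.s.} \label{osc}\ee

The variables $M_k=\max_{j\le2^k}\|S_{2^k+j}-S_{2^k}\|$ are independent. By (\ref{REG}), (\ref{BD}) and the zero-one law, there is a constant $C_1$ such that $M_k\le C_1c_{2^k}$ eventually, almost surely. Hence $\sum_k\PP\{M_k>C_1c_{2^k}\}<\infty$.

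Fix $q$. By the Borel--Cantelli lemma, almost surely for large $k$, the function $S$ stays within $C_1c_{2^k}$ of its initial value on each of the intervals $[i2^k,(i+1)2^k]$, $0\le i<q$. Take $q\ge2/\kappa$ and choose $k$ with $2^{k-1}<\kappa n\le2^k$. Then $\omega(n,\kappa)\le3C_1c_{2^k}/c_n$ for large $n$. Since $c_{2^k}=O(c_{2^{k-1}})$ and $c_{2^{k-1}}\le\sqrt\kappa\,c_n$, this proves (\ref{osc}).

Let $\lambda>\lambda^*$. For $n\le n'\le(1+\kappa)n$ we have
$$\|s_{n'}-s_n\|_\infty\le\omega(n,\kappa)+(1-c_n/c_{n'})\,\omega(n,1).$$
By (\ref{REG}) and (\ref{osc}), this is almost surely at most $2C_0\sqrt\kappa+o(1)$. For large $k$, choose the integer $n_k$ in $[(1+\kappa)^k,(1+\kappa)^{k+1})$ that minimizes $\PP\{\psi(s_n)>\lambda\}$. These probabilities are summable in $k$, so $\psi(s_{n_k})\le\lambda$ eventually. Therefore $\limsup\psi(s_n)\le\lambda+2C_0\sqrt\kappa$ a.s.

Let $\lambda<\lambda^*$. Choose $n_k\in[2^k,2^{k+1})$ so as to maximize the same probability. Then $\sum_k\PP\{\psi(s_{n_k})>\lambda\}=\infty$. Given $q\ge2$, the series still diverges along some residue class modulo $q$. Keep only this class and relabel. Then $N_k:=n_1+\cdots+n_{k-1}\le\kappa n_k$ with $\kappa=2^{2-q}$. The processes
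$$\tilde s_k(t)=\big(S(N_k+n_kt)-S(N_k)\big)/c_{n_k}$$
are independent, and $\tilde s_k$ has the law of $s_{n_k}$. So $\psi(\tilde s_k)>\lambda$ infinitely often, almost surely. As $\|\tilde s_k-s_{n_k}\|_\infty\le2\omega(n_k,\kappa)$, we get $\limsup\psi(s_n)\ge\lambda-2C_0\sqrt\kappa$ a.s.

In both cases $\kappa$ can be made arbitrarily small. $\Box$\\

\nin{\bf Proof of (\ref{main})} Fix $\lambda$ and $\eta$, let $n$ be large, and write $J_n=J_n(\lambda)$. If $J_n\ge1$, then $V_n(r)\le\lambda$ for $r=\min(J_n-1,R_n)$. So (\ref{U}) gives
$$\PP\{\psi(s_n)>\lambda+\eta\}\le e^{1-J_n}+e^{-R_n}+C'\theta_n.$$
This is trivially true if $J_n<1$. If $J_n+1\le R_n$, we use (\ref{L}) with $r=J_n+1$, for which $V_n(r)>\lambda$. In the opposite case $e^{-J_n-1}\le e^{-R_n}$. Either way,
$$\PP\{\psi(s_n)>\lambda-\eta\}\ge c\,(e^{-J_n-1}-e^{-R_n})-C'\theta_n.$$
By (\ref{Rn}) and Lemma \ref{l1}, the two estimates show that $\lambda^*=\lambda_\infty(\psi)$. Lemma \ref{l4} completes the proof. $\Box$\\

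\nin{\bf Proof of (\ref{depth})} The first inequality is clear. For the second, let $\lambda<\lambda_\infty(\psi)$. By (\ref{Rn}), the series $\sum n^{-1}e^{-J_n(\lambda)}$ diverges when restricted to those $n$ with $r:=J_n(\lambda)+1\le R_n$. For such $n$, take a control $u$ of cost at most $r$ that raises the expectation of $\psi$ above $\lambda$.

We delay $u$ by one block. Let $d=\lceil n/m\rceil$. Put $u'_k=0$ on the first block, and on every other block let $u'_k$ be the average of $u$ over the preceding block. Then $u'$ has depth $m$, and by convexity its cost is at most $r$. Each partial sum of $u-u'$ has the form $\sum_it_iu_i$ with $0\le t_i\le1$ and $\sum_it_i\le d$. Hence
$$\|u-u'\|_*/c_n\le\big(2rdH(c_n)\big)^{1/2}/c_n\le A\sqrt{d/n}.$$
It follows that $\lambda_m(\psi)\ge\lambda-A/\sqrt m$. Let $\lambda\uparrow\lambda_\infty(\psi)$ and $A\downarrow\alpha_0$. $\Box$

\section{Proofs of the remaining results}
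{\bf Proof of Corollary \ref{c1}} We may take the Lipschitz constant to be 1. Let $\kc_n(r)=\{f:I_n(f)\le r\}$, which is a bounded convex set, and let $\tilde V_n(r)=\sup_{\kc_n(r)}\psi$. The proof of (\ref{main}) uses nothing about $V_n$ except its monotonicity and (\ref{U}), (\ref{L}). So it suffices to prove these two inequalities for $\tilde V_n$. By Lemma \ref{l3}, $\E\|s_n\|_\infty\to0$. Let $r\le R_n$.

For a control of cost at most $r$, the function $u_{(n)}/c_n$ lies in $\kc_n(r)$. So the convex functional $\mathrm{dist}(\cdot,\kc_n(r))$ has $V_n(r)\le\E\|s_n\|_\infty$. Applying (\ref{U}) to this functional, we obtain (\ref{U}) for $\psi$ and $\tilde V_n$.

Now let $f\in\kc_n(r)$. The deterministic control $u_k=c_n\big(f(k/n)-f((k-1)/n)\big)$ has cost at most $r$, and $\|u_{(n)}/c_n-f\|_\infty\le A/\sqrt n$. So the concave functional $-\|\cdot-f\|_\infty$ has $V_n(r)\ge-o(1)$, uniformly in $f$ and $r$. We apply (\ref{L}) to this functional, with $f$ an approximate maximizer of $\psi$ on $\kc_n(r)$. This gives (\ref{L}) for $\psi$ and $\tilde V_n$.

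For the cluster set, apply the formula to $-\|\cdot-f\|_\infty$ for $f$ in a countable dense subset of $C$. Both sides are 1-Lipschitz in $f$, so the formula then holds almost surely for all $f$ simultaneously. $\Box$\\

\nin{\bf Proof of Corollary \ref{c2}} If $V_n(t^2LLn)>\lambda$, then $e^{-J_n(\lambda)}\ge(Ln)^{-t^2}$. So the right side of (\ref{class}) is at most $\lambda_\infty(\psi)$.

Conversely, let $\lambda<\lambda_\infty(\psi)$ and $\eta>0$. The terms of $\sum n^{-1}e^{-J_n(\lambda)}$ with $J_n(\lambda)+1>4LLn$ have a finite sum. Hence there is a multiple $t$ of $\eta$ such that the series diverges on the set $N$ of all $n$ with
$$t^2LLn\le J_n(\lambda)+1\le(t+\eta)^2LLn.$$
Then $\sum_{n\in N}n^{-1}(Ln)^{-t^2}=\infty$, and in particular $t\le1$. Multiplying controls by $t/(t+\eta)$, we get for $n\in N$
$$V_n(t^2LLn)\ge V_n\big((t+\eta)^2LLn\big)-\eta\sigma>\lambda-\eta\sigma.$$
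This proves (\ref{class}).

Now let $K$ be compact. Then $\kc$ is relatively compact in $C$ by the Arzel\`a--Ascoli theorem. We claim that
\be V_n(t^2LLn)=\sup_{f\in t\kc}\E\,\psi(f+s_n)+o(1). \label{V}\ee
Since $|v|\le|v|_n$, a control of cost at most $t^2LLn$ satisfies $u_{(n)}/a_n\in t\kc$. If $f_1,\ldots,f_q$ is an $\eta$-net in $t\kc$, then (\ref{conc}) gives
$$V_n(t^2LLn)\le\E\max_i\psi(f_i+s_n)+\eta\le\max_i\E\,\psi(f_i+s_n)+\eta+o(1).$$
For the reverse inequality, let $T_n\phi=\E[\phi XI\{\|X\|\le a_n\}]$. As $T^*$ is compact, $\|T-T_n\|=\|T^*-T_n^*\|\to0$. Write $f'(s)=T\phi_s$ with $\|\phi_s\|_2=|f'(s)|$, replace $T$ by $T_n$, and discretize as in the preceding proof. This approximates every $f\in t\kc$, uniformly, by a deterministic control of cost at most $t^2LLn$. So (\ref{V}) holds.

The operation $\LS_t$ ignores terms $o(1)$ and commutes with finite maxima. Using finite nets, it therefore commutes with the supremum in (\ref{V}). Since $\LS_t$ is non-increasing in $t$, the best choice of $t$ for a given $f$ is $I(f)$. This proves the second assertion. For (\ref{static}), note that the minimum of $I(f)$ subject to $f(1)=h$ is $|h|$. $\Box$\\

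\nin{\bf Proof of Corollary \ref{c3}} By Pitt's theorem (Lindenstrauss and Tzafriri (1977), Proposition 2.c.3), every operator from a Hilbert space into $\ell_p$, $p<2$, is compact. So (\ref{static}) applies. Each coordinate of $S_n/a_n$ tends to zero in $L^2$. Approximating $h$ by finitely supported vectors and using (\ref{conc}), we obtain
$$\E\|h+S_n/a_n\|=\big(\|h\|^p+(\E\|S_n\|/a_n)^p\big)^{1/p}+o(1).$$
The operation $\LS_t$ commutes with continuous increasing functions, and the supremum of $\|h\|$ over $|h|=t$ is $t\sigma$. The formula follows. $\Box$\\

\nin{\bf Proof of Proposition \ref{ex}} Let $e_1,e_2,\ldots$ be the unit vectors, and let $S_n^{(i)}$ be the $i$th coordinate of $S_n$.

(a) For $c>0$ and $j\ge j_0\ge2$, define $q_j$ by
$$q_j^{p/2}=c\,(LLj)^{p/2-1}/(jLj).$$
Since $p<2$, the sum of the $q_j$ is as small as we wish if $j_0$ is large. Let $X=\pm e_j$ with probability $q_j/2$ each, and let $X=\pm se_1$, symmetrically, with the remaining probability.

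For $j\ge j_0$ we have $\E|S_n^{(j)}|^p\le\min\{(nq_j)^{p/2},nq_j\}$. By the central limit theorem, $\E|S_n^{(j)}|^p\sim m_p(nq_j)^{p/2}$ uniformly in $j\le n^{p/4}$, where $m_p$ is the $p$th absolute moment of the standard normal law. The coordinates with $j=1$ or $n^{p/4}<j\le n$ contribute $O(n^{p/2})$ to $\E\|S_n\|^p$. Those with $j>n$ contribute $O(n^{2-2/p})=O(n^{p/2})$. Hence
$$\E\|S_n\|^p\sim m_p(2c/p)(nLLn)^{p/2}.$$
As $\mathrm{Var}\|S_n\|=O(n)$, the sequence $\E\|S_n\|/a_n$ converges. Its limit $\Gamma$ can be prescribed through $c$ and does not depend on $j_0$ or $s$. The number $\sigma$ is continuous and unbounded in $s$, and $\sigma^2\le\sum q_j$ for $s=0$. So $\sigma$ can be prescribed as well. The bounded LIL holds by (\ref{EL}), and Corollary \ref{c3} gives the value of $\Lambda(X)$.\\

(b) Let $t_j=\exp\exp(j^2)$, and split the coordinates into consecutive groups $G_j$ of size $\lceil\exp(\gamma^2j^2)\rceil$. With probability $t_j^{-2}$ let $X=t_j\sum_{i\in G_j}\pm e_i$, with independent fair signs, and let $X=0$ with the remaining probability. The coordinates of $X$ are orthonormal, so $\sigma=1$. Also $\E\|X\|^2/LL\|X\|=\sum j^{-2}<\infty$. The groups with $t_j\le a_n$ contain at most $(Ln)^{\gamma^2+o(1)}$ coordinates in all.

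We first show that $\E\|S_n\|/a_n\to\gamma$. The groups with $t_j^2>n/\sqrt{LLn}$ contribute at most $n\sum t_j^{-1}=o(a_n)$. For the other groups, let $M_j$ be the number of nonzero summands among $X_1,\ldots,X_n$ supported by $G_j$. Then
$$\E\max_jM_jt_j^2\le n+\sqrt n\sum_jt_j=(1+o(1))n.$$
Given these numbers, a coordinate in $G_j$ is subgaussian with variance $M_jt_j^2$. The usual bound for maxima gives $\E\|S_n\|\le(\gamma+o(1))a_n$.

Now take $j=[\sqrt{LLn}\,]-1$, so that $t_j=n^{o(1)}$ and $\log\#G_j\sim\gamma^2LLn$. Given $M_j$, the coordinates in $G_j$ are independent multiples of sums of $M_j$ signs. The same applies at time $k=[sn]$, $0<s\le1$. By Kolmogorov's lower exponential bound,
\be \E\max_{i\in G_j}S_k^{(i)}\ge(\gamma\sqrt s-o(1))\,a_n. \label{max}\ee
With $s=1$ we get $\E\|S_n\|/a_n\to\gamma$. In particular the bounded LIL holds.

For $s<1$, consider the following control. Do nothing up to time $k$. Then select the coordinate $i\in G_j$ in which $S_k$ is largest, and add $(2LLn/(n-k))^{1/2}e_i$ at each remaining step. Since $|e_i|_n=1$, the cost is $LLn$. By (\ref{max}),
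$$V_n(LLn)\ge\gamma\sqrt s+\sqrt{1-s}-o(1).$$
Taking $s=\gamma^2/(1+\gamma^2)$ and using (\ref{class}), we obtain $\Lambda(X)\ge(1+\gamma^2)^{1/2}$.

For the reverse inequality let $\lambda>\lambda'>(1+\gamma^2)^{1/2}$. By Lemma \ref{l4}, it suffices to show that $\sum n^{-1}\PP\{\|S_n\|>\lambda a_n\}<\infty$. If $\theta_n>(LLn)^{-12}$, then $R_n=o(LLn)$ and $V_n(R_n)\le\gamma+o(1)$. So (\ref{U}) bounds the probability by $e^{-R_n}+C'\theta_n$. Otherwise the variables $\xi_k$ of Lemma \ref{l3} are bounded by $2(LLn)^{-2}$. Bernstein's inequality in each coordinate then gives
$$\PP\{\|\xi_1+\cdots+\xi_n\|>\lambda'\}\le(Ln)^{\gamma^2-\lambda'^2+o(1)},$$
and (\ref{rest}) takes care of the remainder. Both bounds are summable with weights $1/n$.

It remains to compute $\lambda_1(\psi)$. The zero control and a constant multiple of $e_1$ show that $\lambda_1(\psi)\ge1\vee\gamma$. Let $t>1$. Costs above $t^2LLn$ do not affect the series. A control of depth one and cost at most $t^2LLn$ shifts $S_n/a_n$ by a nonrandom vector $h$, and $\sum_ih_i^2\le t^2$ by Bessel's inequality. At most $t^2/\eta^2$ coordinates of $h$ exceed $\eta$ in absolute value, and in each of them $S_n/a_n$ has variance $1/(2LLn)$. With (\ref{conc}) this gives
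$$\E\|h+S_n/a_n\|\le t\vee(\gamma+\eta)+o(1),$$
uniformly in $h$. Letting $t\downarrow1$ and $\eta\downarrow0$, we get $\lambda_1(\psi)\le1\vee\gamma$. $\Box$

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item {\sc de Acosta, A., Kuelbs, J.} and {\sc Ledoux, M.} (1983). An inequality for the law of the iterated logarithm. In: {\em Probability in Banach Spaces IV}. Lecture Notes in Math. {\bf 990}~~1--29.

\item {\sc Alexander, K. S.} (1989). Characterization of the cluster set of the LIL sequence in Banach space. {\em Ann. Probab.} {\bf 17}~~737--759.

\item {\sc Borell, C.} (2000). Diffusion equations and geometric inequalities. {\em Potential Anal.} {\bf 12}~~49--71.

\item {\sc Bou\'e, M.} and {\sc Dupuis, P.} (1998). A variational representation for certain functionals of Brownian motion. {\em Ann. Probab.} {\bf 26}~~1641--1659.

\item {\sc Dupuis, P.} and {\sc Ellis, R. S.} (1997). {\em A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, New York.

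\item {\sc Einmahl, U.} (2007). A generalization of Strassen's functional LIL. {\em J. Theoret. Probab.} {\bf 20}~~901--915.

\item {\sc Einmahl, U.} and {\sc Kuelbs, J.} (2014). Cluster sets for partial sums and partial sum processes. {\em Ann. Probab.} {\bf 42}~~1121--1160.

\item {\sc Einmahl, U.} and {\sc Li, D.} (2005). Some results on two-sided LIL behavior. {\em Ann. Probab.} {\bf 33}~~1601--1624.

\item {\sc Einmahl, U.} and {\sc Li, D.} (2008). Characterization of LIL behavior in Banach space. {\em Trans. Amer. Math. Soc.} {\bf 360}~~6677--6693.

\item {\sc Gozlan, N., Roberto, C., Samson, P.-M.} and {\sc Tetali, P.} (2017). Kantorovich duality for general transport costs and applications. {\em J. Funct. Anal.} {\bf 273}~~3327--3405.

\item {\sc Kesten, H.} (1970). The limit points of a normalized random walk. {\em Ann. Math. Statist.} {\bf 41}~~1173--1205.

\item {\sc Kuelbs, J.} (1976). A strong convergence theorem for Banach space valued random variables. {\em Ann. Probab.} {\bf 4}~~744--771.

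\item {\sc Ledoux, M.} (1992). Sur les d\'eviations mod\'er\'ees des sommes de variables al\'eatoires vectorielles ind\'ependantes de m\^eme loi. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 28}~~267--280.

\item {\sc Ledoux, M.} and {\sc Talagrand, M.} (1988). Characterization of the law of the iterated logarithm in Banach spaces. {\em Ann. Probab.} {\bf 16}~~1242--1264.

\item {\sc Ledoux, M.} and {\sc Talagrand, M.} (1991). {\em Probability in Banach Spaces}. Springer, Berlin.

\item {\sc Lehec, J.} (2013). Representation formula for the entropy and functional inequalities. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}~~885--899.

\item {\sc Lindenstrauss, J.} and {\sc Tzafriri, L.} (1977). {\em Classical Banach Spaces I}. Springer, Berlin.

\item {\sc Marton, K.} (1996). A measure concentration inequality for contracting Markov chains. {\em Geom. Funct. Anal.} {\bf 6}~~556--571.

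\item {\sc Strassen, V.} (1964). An invariance principle for the law of the iterated logarithm. {\em Z. Wahrsch. Verw. Gebiete} {\bf 3}~~211--226.

\item {\sc Talagrand, M.} (1996). New concentration inequalities in product spaces. {\em Invent. Math.} {\bf 126}~~505--563.
\end{description}
\end{document}
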